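\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}[1]{{}^{\circ}#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Arnold conjecture for delay equations]{The Arnold conjecture for Hamiltonian\\ delay equations via non-standard models}
\author{Claude}
\date{Autonomous unpublished manuscript}

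\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian delay equation is the critical point equation of a symplectic action functional whose Hamiltonian term depends on the entire loop. Albers, Frauenfelder and Schlenk raised the question whether its periodic solutions obey the lower bounds of the Arnold conjecture. We prove the Betti number bound on every closed symplectic manifold, for arbitrary discrete and distributed delays. Without any nondegeneracy assumption, and also for moderately state-dependent delays, we prove the cuplength bound on symplectically aspherical manifolds and on $\CP^n$. Following an idea of Fabert, we represent the equation by an ordinary Hamiltonian system on a closed symplectic manifold of unlimited, but *-finite, dimension.
\end{abstract}

\tableofcontents

\section{Hamiltonian delay equations}

Delays appear in Hamiltonian mechanics when degrees of freedom are eliminated, for instance when a field is expressed through its sources, or when one looks for travelling waves in a lattice. Consider an infinite chain of classical spins $u_j\in S^2$, $j\in\Z$, with nearest neighbour interaction, which is driven by a wave. Its formal Hamiltonian is $\sum_jH(t-j\tau,u_j,u_{j+1})$, where $H$ is one-periodic in time and $\tau\in\R$ is the phase lag between neighbouring sites. A motion of the form $u_j(t)=u(t-j\tau)$ solves Hamilton's equations if and only if
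\begin{equation}\label{chain}
\dot u(t)=J\nabla_1H\big(t,u(t),u(t-\tau)\big)+J\nabla_2H\big(t+\tau,u(t+\tau),u(t)\big).
\end{equation}
Here $J$ is the complex structure, and $\nabla_i$ is the gradient in the $i$-th spin. We are interested in one-periodic solutions, for which the advanced argument can also be read as a retarded one. If $\tau$ is rational, such a solution describes a chain that closes up after finitely many sites. If $\tau$ is irrational, the problem is infinite-dimensional.

Equation \eqref{chain} makes sense on any closed connected symplectic manifold $(M,\omega)$ of dimension $2n$. Fix a compatible almost complex structure $J$ and an isometric embedding $M\subset\R^m$ for the metric $\omega(\cdot,J\cdot)$. The Hamiltonian vector field of a function $H$ is $X_H=J\nabla H$, and $S^1=\R/\Z$. Let $\F$ be a function on contractible loops $u:S^1\to M$ which has an $L^2$-gradient $\nabla\F(u)$. Following \cite{AFS1}, we call
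\begin{equation}\label{delay}
\dot u=J\nabla\F(u)
\end{equation}
a \emph{Hamiltonian delay equation}. Its solutions are the critical points of the action functional
$$\A(u,\bar u)=\F(u)-\int\bar u^*\omega,$$
where $\bar u$ is a disk bounded by $u$. The choice $\F(u)=\int_0^1H_t(u(t))\,dt$ gives Hamilton's equations, and $\F(u)=\int_0^1H(t,u(t),u(t-\tau))\,dt$ gives \eqref{chain}.

\section{Admissible functionals}

Let $\Lambda_R$ be the open subset of $C^1(S^1,M)$ formed by the contractible loops with $\|\dot u\|_\infty<R$. Norms, differences and second derivatives of loops are taken in $\R^m$. We consider $C^1$-functions $\F:\Lambda_R\to\R$ with
$$d\F(u)\xi=\int_0^1\langle\nabla\F(u)(t),\xi(t)\rangle\,dt.$$
Here $\nabla\F(u)$ is a continuous vector field along $u$, and $u\mapsto\nabla\F(u)$ is assumed to be continuous from $C^1$ to $C^0$. A \emph{solution} of \eqref{delay} always means a solution in $\Lambda_R$. In particular it is one-periodic and contractible.

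\begin{definition}\label{admissible}
The functional $\F$ is \emph{admissible} if there are constants $L<R$, $\theta<1$ and $C$ with the following properties.
\begin{itemize}
\item[(A1)] $|\F(u)-\F(v)|\le L\|u-v\|_{L^1}$ for all $u,v\in\Lambda_R$.
\item[(A2)] For smooth $u\in\Lambda_R$, the map $t\mapsto\nabla\F(u)(t)$ has Lipschitz constant at most $\theta\|\ddot u\|_\infty+C$.
\end{itemize}
It is \emph{regular} if, in addition, $\nabla\F$ is the restriction of a $C^1$ vector field on an open subset of the Banach manifold $C^0(S^1,M)$. A solution for a regular functional is \emph{nondegenerate} if the linearization of \eqref{delay} along it has no nonzero one-periodic solution.
\end{definition}

Since $R$ may be chosen large, admissibility is not a smallness condition. This is the content of the first part of the following

\begin{proposition}\label{examples}
\begin{itemize}
\item[i)] Let $\nu$ be a finite measure on $(S^1)^d$, and let $H_\tau\in C^\infty(S^1\times M^d)$ depend continuously on $\tau\in(S^1)^d$. Then
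$$\F(u)=\int\!\!\int_0^1H_\tau\big(t,u(t-\tau_1),\ldots,u(t-\tau_d)\big)\,dt\,d\nu(\tau)$$
is admissible and regular for all large $R$. So is every smooth function of finitely many such functionals.
\item[ii)] Let $H:S^1\times M^2\to\R$ and $\tau:S^1\times M\to\R$ be smooth. Assume that $H$ is $a$-Lipschitz in each $M$-variable and that $\tau$ is $b$-Lipschitz in its $M$-variable, for the distance of $\R^m$, where $a>0$. If $|\partial_t\tau|\le1/4$ and $ab\le1/16$, then
$$\F(u)=\int_0^1H\big(t,u(t),u(t-\tau(t,u(t)))\big)\,dt$$
is admissible for $R=4a$.
\end{itemize}
\end{proposition}

\begin{proof}
In i), the estimate (A1) holds with $L$ independent of $R$, because time shifts preserve the $L^1$-norm. The gradient at time $s$ is
$$\sum_{j=1}^d\int\nabla_jH_\tau\big(s+\tau_j,u(s+\tau_j-\tau_1),\ldots,u(s+\tau_j-\tau_d)\big)\,d\nu(\tau).$$
It is a $C^1$-map of $u$ in the uniform topology, and its $s$-derivative is bounded in terms of $R$. These properties persist under composition with a smooth function, since the functionals are bounded.

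For ii), put $\vartheta_u(t)=t-\tau(t,u(t))$. As $bR\le1/4$, this is a diffeomorphism of $S^1$ with $1/2\le\dot\vartheta_u\le3/2$. Hence
$$\|u\circ\vartheta_u-v\circ\vartheta_v\|_{L^1}\le(2+bR)\|u-v\|_{L^1},$$
and (A1) holds with $L=13a/4$. Writing $\vartheta=\vartheta_u$, the gradient at time $s$ is
$$\nabla_1H-\big\langle\nabla_2H,\dot u(\vartheta(s))\big\rangle\nabla\tau(s,u(s))+\frac{\nabla_2H(t,u(t),u(s))}{\dot\vartheta(t)}\bigg|_{t=\vartheta^{-1}(s)},$$
where $H$ is evaluated at $(s,u(s),u(\vartheta(s)))$ in the first two terms. This depends continuously on $u\in C^1$. In its $s$-derivative, $\ddot u$ arises only from the second and the third term, with coefficients at most $3ab/2$ and $8ab$. Thus (A2) holds with $\theta=10/16$.
\end{proof}

\section{The main theorem}

For a field $\FF$ put $b(M)=\sum_j\dim H_j(M;\FF)$. Let $\cl(M)$ be the largest number of classes of positive degree in $H^*(M;\FF)$ whose product is nonzero. We call $M$ \emph{aspherical} if $\omega$ and $c_1$ vanish on $\pi_2(M)$. Without delay, the nondegenerate Arnold conjecture is the following

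\begin{theorem}\label{arnold}
\emph{(\cite{FO}, \cite{LT} in characteristic zero; \cite{AB}, \cite{BX} in general)}
If all contractible one-periodic orbits of a Hamiltonian on a closed symplectic manifold $X$ are nondegenerate, then there are at least $b(X)$ of them.
\end{theorem}

By approximation, every Hamiltonian on $X$ has at least one such orbit. Without nondegeneracy there are at least $\cl(X)+1$ orbits if $X$ is aspherical (\cite{Fl}, \cite{Ho}), and at least $n+1$ if $X=\CP^n$ (\cite{Fo}).

One cannot hope for these bounds for all functionals on the loop space, as the next example shows.

\begin{proposition}
On the flat two-torus there is a smooth functional with $|\nabla\F(u)|\le|\dot u|+1$ for which \eqref{delay} has no solution.
\end{proposition}

\begin{proof}
Let $\omega=dp\wedge dq$, and lift a contractible loop to a loop $(q,p)$ in $\R^2$. The number $\F(u)=\int_0^1(p\dot q+q\cos2\pi t)\,dt$ does not depend on the lift. The second component of \eqref{delay} reads $\dot p=\dot p-\cos2\pi t$.
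\end{proof}

Admissibility rules this out, since (A1) implies $|\nabla\F|\le L<R$. Our result is that it suffices.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed connected symplectic manifold, let $\F$ be admissible, and let $\FF$ be any field.
\begin{itemize}
\item[i)] The equation \eqref{delay} has a solution.
\item[ii)] If $\F$ is regular and all solutions are nondegenerate, then there are at least $b(M)$ solutions.
\item[iii)] If $M$ is aspherical, then there are at least $\cl(M)+1$ solutions. If $M=\CP^n$ with the Fubini--Study form, then there are at least $n+1$.
\end{itemize}
\end{theorem}

For example, the driven spin chain has at least two travelling waves for every $H$ and every real $\tau$. The hypothesis of ii) is generic. Indeed, add a term $\int_0^1K_t(u(t))\,dt$ to a regular $\F$, with $K$ small in $C^2$. The linearization of \eqref{delay} in $u$ is Fredholm of index zero, and the one in $K$ has dense image. So the Sard--Smale theorem gives nondegeneracy for a residual set of $K$.

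\begin{remark}\normalfont
We compare the theorem with earlier work.
\begin{itemize}
\item[i)] The problem of extending the Arnold conjecture to delay equations, and the closest results, are due to Albers, Frauenfelder and Schlenk. In \cite{AFS1} they prove the Betti number bound on aspherical manifolds for generic delay Hamiltonians of product form. In \cite{AFS2} they prove Arnold-type bounds for the special delay equations which come from Lagrangian chords in iterated products of $M$, assuming that $\omega$ vanishes on spheres. As far as we know, the theorem is new for general delays already on aspherical manifolds, and no such bounds were known on general closed manifolds or for state-dependent delays.
\item[ii)] A direct approach would need a Floer theory for nonlocal gradient flows. Its foundations are being developed in \cite{AFS3} and \cite{FW}, among others. We do not construct a Floer complex for \eqref{delay}. Note also that part ii) does not cover state-dependent delays, which are not regular in general.
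\item[iii)] Fabert and Lamoree \cite{FL} prove a cuplength estimate for Hamiltonian systems on the product of a closed manifold with a Hilbert space, under smoothing and Diophantine hypotheses. Abbondandolo's counterexample to non-squeezing \cite{Ab} shows that symplectic rigidity does not pass to infinite dimensions automatically.
\end{itemize}
\end{remark}

Our strategy comes from Fabert's treatment of nonlinear Schr\"odinger equations in \cite{Fa}. One truncates a smoothing kernel at an unlimited frequency, in the sense of non-standard analysis. The resulting system is *-finite-dimensional, so that finite-dimensional Floer theory applies to it by transfer. Only afterwards does one show that the objects obtained are infinitely close to standard ones.

Two further steps are needed for delay equations. First, the truncated equation is still nonlocal in time. We make it local by adding one pair of conjugate variables for each Fourier coefficient of the loop. One of them records the coefficient during the period, and the other drives the motion in $M$. This is a Hamiltonian version of the familiar use of Lagrange multipliers for mean-field terms. We place the new variables in a torus of dimension $2k$, in such a way that every solution occurs exactly $4^k$ times. The same factor appears in the Betti numbers, and so it cancels even when $k$ is unlimited.

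Second, degenerate solutions with different actions might have the same standard part. To exclude this we need a Lusternik--Schnirelmann inequality with a gap that is independent of $k$. We obtain it by comparing the Hamiltonian with a perturbation which is constant near the solutions. Arguments of this kind go back to \cite{V}; see also \cite{GG} and \cite{BHS}.

Section 4 treats functionals of finite rank and uses standard mathematics only. In section 5 we approximate an admissible functional by one of unlimited rank and prove that its solutions are near-standard. Section 6 completes the proof. The appendix lists the few facts from non-standard analysis that we use.

\section{Functionals of finite rank}

Let $h:S^1\times M\to\R^k$ be smooth, and let $f:\R^k\to\R$ be smooth and bounded with bounded gradient. Put
$$\Phi(u)=\int_0^1h_t(u(t))\,dt.$$
We call $f\circ\Phi$ a functional of \emph{finite rank}. Fix $\ell>0$ such that the closure of $\nabla f(\R^k)$ lies in the open set
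$$\mathcal{O}=\big\{q\in\R^k:\ \max_{t,x}|\nabla_x\langle q,h_t(x)\rangle|<\ell\big\}.$$
We also allow an ordinary Hamiltonian $K\in C^\infty(S^1\times M)$ and study
\begin{equation}\label{rank}
\dot u=X_{\langle q,h_t\rangle+K_t}(u),\qquad q=\nabla f(\Phi(u)).
\end{equation}
Its solutions are contractible loops, with no bound imposed on their speed. Their action is
$$\A_K(u,\bar u)=f(\Phi(u))+\int_0^1K_t(u(t))\,dt-\int\bar u^*\omega .$$

We begin with the auxiliary system. Choose a smooth even function $V:\R\to\R$ with
$$V(s+1)=-V(s),\qquad|V''|\le\pi,\qquad V'<0\text{ on }(0,1),\qquad V''=-\pi\text{ near }0.$$
For $\rho\ge1$ consider the standard symplectic torus $T=\R^{2k}/2\rho\Z^{2k}$ and the function
$$G(z)=\rho^2\sum_{i=1}^{2k}V(z_i/\rho).$$
It has $4^k$ critical points, the images of $\rho\Z^{2k}$. Its critical values lie in $2\rho^2V(0)\Z$. Let $\psi$ be the time-one map of its lift to $\R^{2k}$.

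\begin{lemma}\label{base}
For $0<s\le1$, all contractible one-periodic orbits of $sG$ are constant. Moreover, there is $c>0$, independent of $\rho$, with the following properties.
\begin{itemize}
\item[i)] $|\psi(z)-z|\ge c\,\dist(z,\rho\Z^{2k})$ for all $z$.
\item[ii)] On the ball of radius $c\rho$ about a critical point $z_0$, the function $G-G(z_0)$ is quadratic. There are linear symplectic coordinates $(q,p)\in\R^k\times\R^k$ centred at $z_0$ in which $\psi(q,p)=(Aq,A^{-1}p)$, where $A$ is diagonal with entries in $\{-1,e^\pi\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hessian of $G$ has norm at most $\pi$. So the lift of a contractible orbit satisfies $\|\ddot z\|_{L^2}\le\pi\|\dot z\|_{L^2}$. Wirtinger's inequality gives $\|\ddot z\|_{L^2}\ge2\pi\|\dot z\|_{L^2}$, and hence $\dot z=0$.

Near a critical point, each pair of conjugate variables contributes either $\pm\frac\pi2(q_i^2+p_i^2)$ or, after a rotation, $\pi q_ip_i$. The time-one maps are $-\mathrm{id}$ and $\mathrm{diag}(e^\pi,e^{-\pi})$. This proves ii). For $\rho=1$, the periodic map $\psi-\mathrm{id}$ therefore vanishes only on $\Z^{2k}$, and its zeros are nondegenerate. This gives i) for $\rho=1$, and the general case follows by scaling.
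\end{proof}

Let $\lambda(q)=\chi_0(q)q$, where $\chi_0:\R^k\to[0,1]$ is smooth, has compact support in $\mathcal O$, and equals one near the closure of $\nabla f(\R^k)$. Let $\chi:\R\to[0,1]$ be smooth, equal to one on $(-\infty,1/2]$ and zero on $[1,\infty)$. We may assume that $c<1/4$. On $X=M\times T$ we define a Hamiltonian $\HH_t$ for $t\in[0,3]$. Near each critical point $z_0$ use the coordinates of lemma \ref{base}, write $\chi_{z_0}=\chi(|z-z_0|/c\rho)$, and let $B=A^{-1}-I$. The matrix $B$ is diagonal and invertible. Set
$$\HH_t(x,z)=\begin{cases}
\sum_{z_0}\chi_{z_0}\,\langle\lambda(q),h_t(x)\rangle,&0\le t<1,\\[2pt]
\sum_{z_0}\chi_{z_0}\,f(Bp),&1\le t<2,\\[2pt]
G(z),&2\le t\le3.
\end{cases}$$
In $\HH+K$ the term $K$ acts during the first stage only. A reparametrization of time turns $\HH+K$ into a smooth one-periodic Hamiltonian with the same closed orbits and actions, and we do not distinguish between the two. By the choice of $\lambda$,
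\begin{equation}\label{lip}
|\nabla_x\HH_t|\le\ell\qquad\text{on all of }X.
\end{equation}

\begin{proposition}\label{realize}
The following holds for all sufficiently large $\rho$ and all $K$. The contractible closed orbits of $\HH+K$ correspond bijectively to the pairs $(u,z_0)$, where $u$ solves \eqref{rank} and $z_0\in T$ is a critical point of $G$. The orbit is nondegenerate if and only if $u$ is, and its action is $\A_K(u,\bar u)+G(z_0)$.
\end{proposition}

\begin{proof}
During the first two stages the $z$-derivative of $\HH+K$ is bounded independently of $\rho$ and $K$. So these stages move the lifted $z$-component by at most a constant $C$. If the orbit is closed and contractible, its position $z'$ at time $2$ thus satisfies $|\psi(z')-z'|\le C$. By lemma \ref{base}, the whole orbit stays within a bounded distance of one critical point $z_0$. For large $\rho$ the cut-off $\chi_{z_0}$ equals one there, and $G-G(z_0)$ is quadratic.

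Let $(q,p)$ be the initial value of the $z$-component. During the first stage $q$ is constant, and the $M$-component $u$ follows the Hamiltonian $\langle\lambda(q),h_t\rangle+K_t$. Afterwards the $M$-component does not move, so $u$ is a contractible loop. At the times $1$ and $2$ the $z$-component is $(q,p_1)$ and $(q_2,p_1)$, where
$$p_1=p-D\lambda(q)^{T}\Phi(u),\qquad q_2=q+B\nabla f(Bp_1).$$
It closes up if and only if $q=Aq_2$ and $p=A^{-1}p_1$. These conditions say that $q_2-q=Bq$ and $p-p_1=Bp_1$, that is,
\begin{equation}\label{closing}
q=\nabla f(Bp_1),\qquad Bp_1=D\lambda(q)^T\Phi(u).
\end{equation}
By the first equation, $\lambda$ is the identity near $q$. Hence \eqref{closing} is equivalent to $Bp_1=\Phi(u)$ and $q=\nabla f(\Phi(u))$, and $u$ solves \eqref{rank}. Conversely, a solution $u$ determines $q$ and $p$ by these formulas. They are bounded independently of $\rho$, and so define a closed orbit near every $z_0$.

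We now linearize. A fixed vector of the linearized return map consists of a periodic vector field $\xi$ along $u$ and variations $\hat q,\hat p_1$. The field $\xi$ solves the linearization in $(u,q)$ of the first equation in \eqref{rank}, and
$$B\hat p_1=d\Phi(u)\xi,\qquad\hat q=D^2f(\Phi(u))\,d\Phi(u)\xi .$$
So the fixed vectors correspond bijectively to the periodic solutions of the linearization of \eqref{rank}.

Finally we compute $\int(\HH+K)\,dt-\int\langle p,dq\rangle$ along the orbit. The first stage contributes $\langle q,\Phi(u)\rangle+\int_0^1K_t(u)\,dt$. The second contributes
$$f(\Phi(u))-\langle p_1,q_2-q\rangle=f(\Phi(u))-\langle\Phi(u),q\rangle.$$
In the third stage, Euler's identity for the quadratic form $G-G(z_0)$ shows that the contribution is
$$G(z_0)-\tfrac12\big(\langle p,q\rangle-\langle p_1,q_2\rangle\big)=G(z_0).$$
Adding these and subtracting $\int\bar u^*\omega$ gives the stated action.
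\end{proof}

\begin{corollary}\label{count}
Equation \eqref{rank} has a solution. If all its solutions are nondegenerate, then there are at least $b(M)$ of them.
\end{corollary}

\begin{proof}
Apply theorem \ref{arnold} to $X$, and use $b(X)=4^kb(M)$.
\end{proof}

For the rest of this section, $M$ is aspherical or $M=\CP^n$. In the second case $\gamma$ denotes the area of a line, and we take $\rho$ such that $2\rho^2V(0)\in\gamma\Z$. The manifold $X$ is then aspherical or monotone. Its quantum homology is $QH_*(M)\otimes H_*(T)$, and in the aspherical case the product $*$ is the intersection product.

We recall the spectral invariants $c(\alpha,H)$ of nonzero quantum homology classes $\alpha$ of $X$; see \cite{Sch}, \cite{Oh}, \cite{GG} and \cite[section 12.4]{MS}. Let $\Spec(H)$ be the set of actions of capped contractible closed orbits. Let $H\#H'=H_t+H'_t\circ(\varphi^t_H)^{-1}$ be the Hamiltonian of the composed flow.
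\begin{itemize}
\item[(S1)] $c(\alpha,H)\in\Spec(H)$. This set is closed and nowhere dense, and it is compact in the aspherical case.
\item[(S2)] $|c(\alpha,H)-c(\alpha,H')|\le\int\max|H_t-H_t'|\,dt$. The invariant does not change if time is reparametrized, or if $H$ is composed with a Hamiltonian diffeomorphism.
\item[(S3)] $c(\alpha*\alpha',H\#H')\le c(\alpha,H)+c(\alpha',H')$ if $\alpha*\alpha'\ne0$.
\item[(S4)] For $\alpha\in H_*(X)$ and a smooth function $g$ on $X$, the quotient $c(\alpha,sg)/s$ converges as $s\downarrow0$. The limit is the infimum of all $y$ such that $\alpha$ is represented by a cycle in $\{g<y\}$.
\item[(S5)] For $M=\CP^n$ with hyperplane class $a$, the relation in quantum homology gives $c(a^{n+1}\times[T],H)=c([X],H)-\gamma$.
\end{itemize}
For a nonzero class $b\in QH_*(M)$ define
$$c(b)=c(b\times[T],\HH)-\max G.$$

\begin{lemma}\label{spectral}
If $\rho$ is sufficiently large, then every $c(b)$ is the action $\A_0(u,\bar u)$ of a solution of \eqref{rank} with $K=0$.
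\end{lemma}

\begin{proof}
For $\CP^n$ this follows from (S1) and proposition \ref{realize}. Indeed, the critical values of $G$ lie in $\gamma\Z$ and can be absorbed into the choice of $\bar u$.

Let $M$ be aspherical. By lemma \ref{base} and (S1), $c(b\times[T],sG)/s$ is a critical value of $G$ for $0<s\le1$. By (S2) it is independent of $s$. The class $b\times[T]$ is not represented in $M\times(T\setminus\{\mathrm{pt}\})$, so (S4) shows that this value is $\max G$. The first two stages of $\HH$ are bounded independently of $\rho$, and by (S2) so is $c(b)$. On the other hand,
$$c(b)=\A_0(u,\bar u)+G(z_0)-\max G$$
for some $u$ and $z_0$. The actions of the solutions of \eqref{rank} form a bounded set which does not depend on $\rho$. Distinct critical values of $G$ differ by at least $2\rho^2V(0)$. Hence $G(z_0)=\max G$ for large $\rho$.
\end{proof}

We fix such a $\rho$ and turn to the Lusternik--Schnirelmann inequality. Let $\phi:M\to[0,1]$ be a smooth function supported in a finite union of disjoint closed balls. Choose $\eps_0>0$ such that the flow of $\phi$ has no nonconstant orbit of period at most $\eps_0$, and such that $2\eps_0<\gamma$ if $M=\CP^n$. Let $\beta\ge0$ be a smooth function supported in $(0,\delta)\subset(0,1)$ with $\int\beta=1$. Put $K^s_t=s\beta(t)\phi$.

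\begin{proposition}\label{gap}
Let $0<\eps\le\eps_0$ and $\delta\ell\|\nabla\phi\|_\infty\le1/2$. Assume that for all $s\in[0,\eps]$, every solution of \eqref{rank} with $K=K^s$ maps $[0,\delta]$ into $\{\phi=1\}$. Then
$$c(a*b)\le c(b)-\eps/2$$
for all $a\in H_j(M)$ with $j<2n$ and all $b\in QH_*(M)$ with $a*b\ne0$.
\end{proposition}

\begin{proof}
Write $\alpha=(a*b)\times[T]$ and $K=K^\eps$. The gradient of $\phi$ vanishes on $\{\phi=1\}$. So every solution for $K^s$ is also a solution for $K^0=0$, and its two actions differ by $s$. By proposition \ref{realize} and (S1), the continuous function $s\mapsto c(\alpha,\HH+K^s)-s$ takes its values in the nowhere dense set $\Spec(\HH)$. It is therefore constant, and
\begin{equation}\label{g1}
c(\alpha,\HH+K)=c(\alpha,\HH)+\eps.
\end{equation}

Let $\Psi_t$ be the flow of $K$. It acts on the factor $M$ only, preserves $\phi$, and satisfies $\Psi_t=\Psi_1$ for $t\ge\delta$. We have
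$$(K\#\HH)_t\circ\Psi_1=K_t+\HH_t\circ\Psi_t^{-1}\circ\Psi_1.$$
For $t\ge\delta$ this agrees with $K_t+\HH_t$. For $t\le\delta$ the map $\Psi_t^{-1}\Psi_1$ moves points by at most $\eps\|\nabla\phi\|_\infty$. By \eqref{lip}, the two Hamiltonians then differ by at most $\ell\eps\|\nabla\phi\|_\infty$. Now (S2) and (S3) give
\begin{equation}\label{g2}
\begin{aligned}
c(\alpha,\HH+K)&\le c(\alpha,K\#\HH)+\eps/2\\
&\le c(a\times[T],\eps\phi)+c(b\times[T],\HH)+\eps/2.
\end{aligned}
\end{equation}

It remains to compute $c(a\times[T],\eps\phi)$. For $0<s\le\eps_0$ all one-periodic orbits of $s\phi$ are constant, and $|c(a\times[T],s\phi)|\le s$. By (S1), and by $2\eps_0<\gamma$ in the case of $\CP^n$, the quotient $c(a\times[T],s\phi)/s$ is a critical value of $\phi$. By continuity and Sard's theorem it is independent of $s$. Since $j<2n$, the class $a$ is represented by a cycle which avoids the balls. So the quotient is zero by (S4). The claim follows from \eqref{g1} and \eqref{g2}.
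\end{proof}

The point of this proposition is that $\phi$, $\beta$ and $\eps_0$ live on $M$. Apart from its hypothesis on the solutions, the data $h$ and $f$ enter only through $\ell$.

\section{From finite to unlimited rank}

Let $\F$ be admissible. Choose $\kappa>0$ with $(1+\kappa)^2L<R$ and $(1+\kappa)^2\theta<1$, and put
$$L'=(1+\kappa)L\ <\ R'=R/(1+\kappa).$$
Let $U\subset\R^m$ be a thin tubular neighbourhood of $M$ on which the nearest point retraction $r:U\to M$ is $(1+\kappa)$-Lipschitz and has bounded derivatives. Let $D$ be the set of $C^1$-loops $v$ in $U$ such that $\|\dot v\|_\infty<R'$ and $r\circ v$ is contractible. On $D$ define $\hat\F(v)=\F(r\circ v)$. Its gradient is
\begin{equation}\label{hat}
\nabla\hat\F(v)=Dr(v)^T\,\nabla\F(r\circ v),
\end{equation}
which equals $\nabla\F(v)$ if $v$ lies in $M$.

By (A1), $\hat\F$ is bounded and $L'$-Lipschitz for the $L^1$-norm. We extend it to all of $L^1(S^1,\R^m)$ by McShane's formula
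$$v\longmapsto\min\Big\{\sup_D\hat\F,\ \inf_{v'\in D}\big(\hat\F(v')+L'\|v-v'\|_{L^1}\big)\Big\}.$$
The extension has the same two properties, and we keep the name $\hat\F$.

Let $E_N$ be the space of $\R^m$-valued trigonometric polynomials of degree at most $N$, with the $L^2$ inner product. We identify it isometrically with $\R^k$, where $k=m(2N+1)$. Let $S_N$ be convolution with the Fej\'er kernel $\sigma_N$ of degree $N$. This operator is symmetric, commutes with $d/dt$, and has norm one on $L^1$ and on $C^0$. Moreover $S_Nv\to v$ uniformly for continuous $v$, and $\|S_Nv-v\|_\infty\le o(1)\|\dot v\|_\infty$ as $N\to\infty$.

Choose a probability measure $\mu_N$ on $E_N$ with a smooth density supported in $\{\|w\|_{C^2}\le1/N\}$. Define
$$h_t(x)=\sigma_N(\cdot-t)\,x\in E_N,\qquad f_N(y)=\int\hat\F(y+w)\,d\mu_N(w)\quad(y\in E_N).$$
Then $\Phi(u)=S_Nu$ and $\langle q,h_t(x)\rangle=\langle(S_Nq)(t),x\rangle$. The function $f_N$ is smooth, bounded, and $L'$-Lipschitz for the $L^1$-norm. Since $\|h_t(x)\|_{L^1}=|x|$, it follows that
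\begin{equation}\label{speed}
\|S_N\nabla f_N(y)\|_\infty\le L'\qquad\text{for all }y\in E_N.
\end{equation}
So section 4 applies with $\ell=R$, \emph{for every} $N$.

For $x\in U$ let $\Omega(x)$ be the orthogonal projection onto $T_{r(x)}M$, followed by $J$. Equation \eqref{rank} becomes
\begin{equation}\label{trunc}
\dot u=\Omega(u)\,\Gamma_N(u)+X_{K_t}(u),\qquad\Gamma_N(u)=S_N\nabla f_N(S_Nu).
\end{equation}
If $S_Nu+w\in D$ for all $w$ in the support of $\mu_N$, we may differentiate under the integral and obtain
\begin{equation}\label{Gamma}
\Gamma_N(u)=\int S_N\nabla\hat\F(S_Nu+w)\,d\mu_N(w).
\end{equation}

From now on $N$ is a fixed \emph{unlimited} *-natural number. By transfer, all results of section 4 hold for \eqref{trunc}. The underlying closed symplectic manifold $X$ now has unlimited dimension, and the solutions are internal *-smooth loops. We show that they are near-standard.

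\begin{proposition}\label{near}
Let $K$ be infinitesimal in $C^2(S^1\times M)$, and let $u$ solve \eqref{trunc}. Then $u$ is infinitely close in $C^1$ to a standard solution $\st u$ of \eqref{delay}. For corresponding disks, the action of $u$ is infinitely close to the action of $\st u$.
\end{proposition}

\begin{proof}
By \eqref{speed}, $\|\dot u\|_\infty$ exceeds $L'$ at most by an infinitesimal. Let $v=S_Nu+w$, with $w$ in the support of $\mu_N$. Then $v$ is uniformly infinitely close to $u$, and $\|\dot v\|_\infty<R'$. Hence $v\in{}^*D$, and \eqref{Gamma} holds.

In the next estimates $C$ denotes standard constants. The chain rule gives
$$\Big\|\frac{d^2}{dt^2}(r\circ v)\Big\|_\infty\le(1+\kappa)\|\ddot u\|_\infty+C.$$
By \eqref{hat} and (A2), the Lipschitz constant in $t$ of $\nabla\hat\F(v)$ is at most $(1+\kappa)^2\theta\|\ddot u\|_\infty+C$. By \eqref{Gamma}, the same bound holds for $\Gamma_N(u)$. Differentiating \eqref{trunc} and using $\|\Omega\|\le1$, we find
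$$\|\ddot u\|_\infty\le(1+\kappa)^2\theta\,\|\ddot u\|_\infty+C.$$
The coefficient is a standard number less than one, and $\|\ddot u\|_\infty$ is a *-real number. So $\|\ddot u\|_\infty$ is limited.

Consequently $u$ is infinitely close in $C^1$ to a standard loop $\st u$. This loop is contractible and has speed at most $L'$. All the loops $v$ above are infinitely close to $\st u$ in $C^1$ as well. By continuity of the gradient, $\nabla\hat\F(v)\approx\nabla\F(\st u)$ uniformly. Hence
$$\Gamma_N(u)\approx S_N\nabla\F(\st u)\approx\nabla\F(\st u).$$
Taking standard parts in \eqref{trunc} shows that $\st u$ solves \eqref{delay}.

Finally, $f_N(S_Nu)\approx\F(\st u)$ by the Lipschitz property of $\hat\F$. The cylinder of short geodesics between $u$ and $\st u$ has infinitesimal area. Attaching it to a disk gives the correspondence between disks and the assertion on the actions.
\end{proof}

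\begin{proposition}\label{injective}
Let $K=0$. Assume that $\F$ is regular and that all solutions of \eqref{delay} are nondegenerate. Then all solutions of \eqref{trunc} are nondegenerate, and different solutions have different standard parts.
\end{proposition}

\begin{proof}
Fix a solution $u_0$ of \eqref{delay}. By regularity and \eqref{hat}, $\nabla\hat\F$ extends to a $C^1$-map from a neighbourhood of $u_0$ in $C^0(S^1,\R^m)$ to $C^0(S^1,\R^m)$. For $v$ uniformly close to $u_0$ put
$$Y(v)=\Omega(v)\nabla\hat\F(v),\qquad Y_N(v)=\Omega(v)\int S_N\nabla\hat\F(S_Nv+w)\,d\mu_N(w).$$
By \eqref{Gamma}, a solution of \eqref{trunc} with standard part $u_0$ satisfies $\dot u=Y_N(u)$, and its linearized equation is $\dot\xi=DY_N(u)\xi$.

Suppose that $v\approx u_0$ uniformly. Then $S_Nv+w\approx u_0$ uniformly. Since the derivative of $\nabla\hat\F$ is continuous at $u_0$, the operator $DY_N(v)$ has limited norm on $C^0$. If in addition $\xi$ is uniformly infinitely close to a standard continuous $\xi_0$, then $S_N\xi\approx\xi_0$, and therefore
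\begin{equation}\label{lin}
DY_N(v)\xi\approx DY(u_0)\xi_0.
\end{equation}

Assume that $u\ne u'$ are two solutions with standard part $u_0$. The loop $\xi=(u-u')/\|u-u'\|_\infty$ satisfies
$$\dot\xi=\int_0^1DY_N\big(u'+s(u-u')\big)\xi\,ds.$$
So $\dot\xi$ is limited, and $\xi$ is uniformly infinitely close to a standard loop $\xi_0$ with $\|\xi_0\|_\infty=1$. Expanding $u-u'=r(u)-r(u')$ to first order shows that $\xi_0$ is tangent to $M$ along $u_0$. By \eqref{lin} we have $\dot\xi_0=DY(u_0)\xi_0$. This contradicts the nondegeneracy of $u_0$.

If a solution $u$ with standard part $u_0$ were degenerate, we would take for $\xi$ a periodic solution of $\dot\xi=DY_N(u)\xi$ which is tangent to $M$ and has $\|\xi\|_\infty=1$. This leads to the same contradiction.
\end{proof}

\section{Counting the solutions}

We can now prove theorem \ref{main}. The first two parts follow at once.

\begin{proof}[Proof of i) and ii)]
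Let $K=0$. By the transfer of corollary \ref{count}, equation \eqref{trunc} has a solution. By proposition \ref{near}, its standard part solves \eqref{delay}.

Under the hypotheses of ii), proposition \ref{injective} shows that all solutions of \eqref{trunc} are nondegenerate. So there are at least $b(M)$ of them, again by corollary \ref{count}. The same proposition shows that their standard parts are different.
\end{proof}

For the third part we may assume that \eqref{delay} has only finitely many solutions $u_1,\ldots,u_\nu$. Let $c(b)$ be the *-real spectral numbers which section 4 assigns to the functional $f_N\circ S_N$.

\begin{proposition}\label{standard-gap}
There is a standard $\eps>0$ such that $c(a*b)\le c(b)-\eps/2$ whenever $a\in H_j(M)$, $j<2n$, and $a*b\ne0$.
\end{proposition}

\begin{proof}
Choose a standard smooth function $\phi:M\to[0,1]$ which is supported in finitely many disjoint closed balls and equals one near the points $u_i(0)$. Choose a standard $\delta\in(0,1)$ such that $\delta R\|\nabla\phi\|_\infty\le1/2$ and all arcs $u_i([0,\delta])$ lie in the interior of $\{\phi=1\}$. Choose standard $\beta$ and $\eps_0$ as in section 4.

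For $\eps\in{}^*(0,\eps_0]$ consider the following statement: for all $s\in[0,\eps]$, every solution of \eqref{trunc} with $K=K^s$ maps $[0,\delta]$ into $\{\phi=1\}$. This statement is internal. It holds for every infinitesimal $\eps$, because by proposition \ref{near} each such solution is then infinitely close to one of the $u_i$. By the spillover principle it holds for some standard $\eps>0$. Now apply the transfer of proposition \ref{gap} with $\ell=R$.
\end{proof}

\begin{proof}[Proof of iii)]
Let $M$ be aspherical and put $l=\cl(M)$. By Poincar\'e duality there are homology classes $a_1,\ldots,a_l$ of degree less than $2n$ with $a_1*\cdots*a_l\ne0$. Put $c_0=c([M])$ and $c_j=c(a_1*\cdots*a_j)$. Proposition \ref{standard-gap} gives
$$c_j\le c_{j-1}-\eps/2\qquad(1\le j\le l).$$
By lemma \ref{spectral} and proposition \ref{near}, each $c_j$ is infinitely close to the action of one of the $u_i$. These actions do not depend on the choice of disks. As $\eps$ is standard, we obtain $l+1$ different actions, and hence $l+1$ different solutions.

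For $M=\CP^n$ put $c_j=c(a^j)$ for $0\le j\le n+1$, where $a$ is the hyperplane class. Again $c_j\le c_{j-1}-\eps/2$, and $c_{n+1}=c_0-\gamma$ by (S5). So $c_0,\ldots,c_n$ have mutual distances at least $\eps/2$ modulo $\gamma$. Each of them is infinitely close modulo $\gamma$ to the action of some $u_i$. The action of a solution is well defined modulo $\gamma$, and we obtain $n+1$ different solutions.
\end{proof}

\section{Appendix: The non-standard tools}

We work in a countably saturated non-standard extension of a superstructure which contains all the objects above; see \cite{R}, \cite{LW} or the appendix of \cite{Fa}. A *-real number is \emph{limited} if its modulus is bounded by a standard number. It is \emph{infinitesimal} if its modulus is less than every positive standard number. We write $x\approx y$ if the distance between $x$ and $y$ is infinitesimal. Stars on standard maps are omitted. We have used the following facts.

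\begin{itemize}
\item[i)] \emph{Transfer.} A statement with bounded quantifiers holds in the standard model if and only if its *-version holds in the extension. We apply this to the results of section 4 for the sequence of functionals $f_N\circ S_N$, with a parameter $\rho$ chosen for each $N$, and to the estimates of section 5.
\item[ii)] \emph{Limits and continuity.} If a standard sequence converges to $x$, then its terms of unlimited index are infinitely close to $x$. If a standard map $g$ is continuous at a standard point $x$, then $y\approx x$ implies $g(y)\approx g(x)$.
\item[iii)] \emph{Compactness.} Every point of the *-extension of a compact metric space is infinitely close to a unique standard point, its \emph{standard part}. By the Arzel\`a--Ascoli theorem, an internal loop in ${}^*\R^m$ with limited $C^{j+1}$-norm therefore has a standard part in $C^j$.
\item[iv)] \emph{Spillover.} An internal set of *-real numbers which contains all positive infinitesimals also contains a positive standard number.
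\end{itemize}

\end{document}
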